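\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pfi}{\varphi}
\newcommand{\Mloc}[1]{M_{\mathrm{loc}}({#1})}
\newcommand{\mloc}{\Mloc{A}}
\newcommand{\Mlocit}[2]{M_{\mathrm{loc}}^{({#2})}({#1})}
\newcommand{\prim}[1]{\mathrm{Prim}({#1})}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{defin}[lem]{\bf Definition}
\newtheorem{exem}[lem]{\bf Example}
\newtheorem{remark}[lem]{Remark}

\title[The second local multiplier algebra]{No Borel condition decides when
the second local multiplier algebra equals the first}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the class of separable $C^*$-algebras whose second local
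multiplier algebra agrees with the first is not Borel, even among the full
corners of a single AF-algebra. The proof rests on a condition on sequences of
states which, for an arbitrary separable $C^*$-algebra, holds precisely when
all iterated local multipliers are approximate multipliers of essential ideals.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
When Pedersen introduced the local multiplier algebra $\mloc$ in~\cite{Ped78},
he asked whether a second application of the construction can produce anything
new. It cannot if $A$ is commutative or simple. Nor can it, by a theorem of
Somerset~\cite{Som}, if $A$ is separable and unital and $\prim A$ contains a
dense $G_\delta$ set of closed points. The first algebras with
$\Mloc\mloc\ne\mloc$ were primitive AF-algebras~\cite{AM06}, and type~I
examples such as $C[0,1]\otimes K(\ell^2)$ followed \cite{AM08,AFM}. Ara and
Mathieu~\cite{AM11} then looked for a criterion that separates the two kinds of
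behaviour among separable $C^*$-algebras. Keeping Somerset's hypothesis on the
primitive spectrum, they proved equality for quasicentral algebras and settled
the case of tensor products with a non-unital simple algebra; see also the
survey~\cite{Mat}. That hypothesis excludes every primitive algebra without a
minimal ideal.

Our main result is that, in general, the question of~\cite{AM11} has no answer
given by a Borel condition. In Theorem~\ref{thm:trees} we construct an
AF-algebra with a full corner $A_T$ for each tree $T$ on $\NN$, depending
continuously on~$T$, such that
\[
\Mloc{\Mloc{A_T}}=\Mloc{A_T}\quad\Longleftrightarrow\quad
T\text{ has no infinite branch}.
\]
The separable $C^*$-algebras for which Pedersen's question has a positive
answer therefore form a class that is not Borel, and not even analytic
(Corollary~\ref{cor:borel}). The algebras $A_T$ are primitive, and all their
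proper quotients are finite dimensional.

To decide the question for every $A_T$ we need an exact criterion, which we
develop in Section~\ref{sect:second} for arbitrary separable $C^*$-algebras. It
concerns certain sequences of states of $A$, which we call null sequences.
Theorem~\ref{thm:dichotomy} gives a dichotomy. If $A$ has a null sequence, then
$\Mloc\mloc$ contains a contraction at distance one from $\mloc$. If it has
none, then each element of each iterated local multiplier algebra multiplies
some essential ideal of $A$ into itself up to an arbitrarily small error.
In Theorem~\ref{thm:exact} we remove this error for two classes of algebras,
for which equality thus holds if and only if there is no null sequence. The
first class consists of all algebras satisfying Somerset's hypothesis on
$\prim A$; here the criterion takes a topological form that completes the
results of~\cite{AM11}. The second consists of the algebras whose quotients by
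essential ideals are central, and contains the~$A_T$. Outside these classes we
obtain the approximate statement only, and we do not claim that the absence of
null sequences is sufficient for equality.

The idea of adding up orthogonal local multipliers, each discontinuous on a
prescribed ideal, comes from \cite{AM06,AM11}. We produce the summands with the
excision theorem of Akemann, Anderson and Pedersen~\cite{AAP}. The Bratteli
diagram in Section~\ref{sect:trees} has the shape used for just-infinite
algebras by Grigorchuk, Musat and R{\o}rdam \cite{GMR,Ror}; the tree is encoded
in its multiplicities.

\section{Preliminaries}\label{sect:prelims}

\noindent
Throughout, $A$ is a separable $C^*$-algebra with unitisation $\tilde A$,
ideals are closed and two-sided, and $B=\mloc$. The iterated local multiplier
algebras are denoted by $\Mlocit An$. All of them are contained in the
injective envelope $I(A)$, which is monotone complete. We use the following
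facts freely; see \cite{FP}, \cite{AM08} and \cite[Sections 2.3 and~3.3]{AM03}.
\begin{itemize}
\item If $J$ is an essential ideal of $\Mlocit An$, then $M(J)$ is the
idealiser of $J$ in $I(A)$, and $J\cap A$ is essential in~$A$.
\item An ideal $I$ of $A$ has a support projection $z_I\in B$, which is central
in $I(A)$. The idealiser of $I$ in $z_II(A)$ is $M(I)\subseteq B$, and
$z_I\Mlocit An=\Mlocit In$.
\item For $y\in I(A)$ we have $\|z_Iy\|=\sup\{\|ya\|\mid a\in I,\ \|a\|\le1\}$.
\end{itemize}
An approximate identity $(u_n)$ of positive contractions is \textit{standard\/}
if $u_{n+1}u_n=u_n$ for all~$n$. Every ideal of $A$ has one that asymptotically
commutes with~$A$.

For $y\in I(A)$ and an ideal $I$ of $A$ we put
\[
\delta_I(y)=\sup\{\dist(ya,A)\mid a\in I,\ \|a\|\le1\},\qquad
\delta(y)=\inf\{\delta_P(y)\mid P\text{ essential}\},
\]
and call $\delta(y)$ the \textit{defect\/} of~$y$. Note that
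$\dist(ya,A)=\dist(ya,I)$ for $a\in I$. The seminorm $\delta_I$ increases
with~$I$ and satisfies $\delta_I(yc)\le\delta_I(y)\|c\|\le\|y\|\,\|c\|$ for
$c\in\tilde A$. The defect is a seminorm that vanishes on~$B$, so
$\delta(y)\le\dist(y,B)$.

Both membership of $B$ and the defect can be tested locally.

\begin{lem}\label{lem:local}
Let $y\in I(A)$.
\begin{enumerate}[\rm(i)]
\item Suppose that, for each $\eps>0$, every non-zero ideal of $A$ contains a
non-zero ideal $I$ with $\dist(z_Iy,B)<\eps$. Then $y\in B$.
\item If $\delta(y)>\eps$, there is a non-zero ideal $K$ such that
$\delta_I(y)>\eps$ for all non-zero ideals $I\subseteq K$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) we can shrink $I$ so that $\dist(z_Iy,M(I))<\eps$. A maximal orthogonal
family $(I_i)$ of such ideals has an essential sum $P$, and
$M(P)=\prod M(I_i)$. Hence $\dist(y,M(P))\le\eps$. If (ii) failed, a maximal
orthogonal family with $\delta_{I_i}(y)\le\eps$ would have an essential sum
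$P$, and $\delta_P(y)=\sup_i\delta_{I_i}(y)\le\eps$.
\end{proof}

\begin{lem}\label{lem:base}
If $A\ne0$, there is a sequence $(I_k)_{k\ge1}$ of non-zero ideals such that
\begin{enumerate}[\rm(i)]
\item every non-zero ideal contains $I_k$ for infinitely many $k$;
\item for each $n$, all but finitely many $I_k$ are contained in $I_n$ or
orthogonal to it.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(W_n)$ be a base for $\prim A$. Let $\mathcal P_n$ consist of the
non-empty sets $W_1'\cap\dots\cap W_n'$, where $W_i'$ is either $W_i$ or the
complement of its closure. This is a finite disjoint family of open sets with
dense union, and it refines $\mathcal P_{n-1}$. List the ideals corresponding
to $\mathcal P_1,\mathcal P_2,\dots$ in this order.
\end{proof}

We call such a sequence a \textit{nested base}, and its members
\textit{base ideals}.

A state $\pfi$ of $A$ is \textit{carried\/} by an ideal $I$ if
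$\|\pfi|_I\|=1$; it then extends canonically to $M(I)$. We call $\pfi$ a
\textit{boundary state\/} if it is a weak* limit of pure states and vanishes on
some essential ideal. In an antiliminal $C^*$-algebra every factorial state is
a weak* limit of pure states~\cite{BA}.

To a state $\pfi$ we attach the seminorm
\[
\|y\|_\pfi=\sup\{\pfi(byy^*b^*)^{1/2}\mid b\in A,\ \|b\|\le1\}\qquad(y\in A).
\]
It satisfies $|\pfi(y)|\le\|y\|_\pfi\le\|y\|$ and
$\|cyc'\|_\pfi\le\|c\|\,\|y\|_\pfi\|c'\|$ for $c,c'\in\tilde A$. As $|y|$ is a
norm limit of elements $cy$ with $\|c\|\le1$, also
$\bigl\||y|\bigr\|_\pfi\le\|y\|_\pfi$. By Kaplansky's density theorem, the
supremum is unchanged if $b$ runs through the unit ball of $\pi_\pfi(A)''$, or
of $I$ or $M(I)$ for an ideal $I$ carrying~$\pfi$.

The next lemma turns a boundary state into a local multiplier.

\begin{lem}\label{lem:excise}
Let $\pfi$ be a boundary state that is carried by $I$ and vanishes on the
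essential ideal~$P$, and let $f\in A$ be a positive contraction with
$\pfi(f)=1$. There are mutually orthogonal positive norm-one elements $e_j$ of
$H=\overline{f(I\cap P)f}$ such that the series $r_n=\sum_{j>n}(-1)^je_j$
converge strictly in $M(P)$ and, for every $m\in M(I)$,
\[
\lim_j\|e_jme_j-\pfi(m)e_j^2\|=0\quad\text{and}\quad
\limsup_n\|r_nm\|^2\le\pfi(mm^*).
\]
\end{lem}
\begin{proof}
Let $(a_i)$ be dense in $\tilde A$, and let $(w_n)$ be a standard approximate
identity of~$H$. Suppose $e_1,\dots,e_{j-1}$ have been chosen and are
annihilated by $1-w_n$. Let $S$ be the finite set of all elements $a_i$,
$a_ia_i^*$ and $a_ia_i^*e_l^2a_ia_i^*$ with $i\le j$ and $l<j$.

The pure states that do not vanish on $P$ are dense in the set of all pure
states \cite[3.4.1]{Dix}. So we can find such a state $\psi$ as close to $\pfi$
as we like, and it will then be carried by $I\cap P$. Hence
$\|\psi|_H\|\ge\psi(f^2)$ is close to~$1$, while $\psi(w_{n+1})$ is close
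to~$0$. For large $n'$ the element $c=w_{n'}-w_{n+1}$ therefore makes
$\psi((1-c)^2)$ as small as we like. By \cite[Proposition~2.2]{AAP}, there is a
positive norm-one element $e\in A$ for which $\|eae-\psi(a)e^2\|$ is
arbitrarily small for all $a\in S\cup\{(1-c)^2\}$. In particular $\|(1-c)e\|$
is small, and $e_j=cec/\|cec\|$ is close to~$e$. It belongs to $H$, is
orthogonal to $e_1,\dots,e_{j-1}$ and is annihilated by $1-w_{n'+1}$. We can
thus arrange that
\[
\|e_jae_j-\pfi(a)e_j^2\|\le16^{-j}\qquad(a\in S).
\]
Since $\pfi$ vanishes on $P$, this implies $\|e_ja_ia_i^*e_l\|\le4^{-j}$ for
$i\le j$ and $l<j$. For $n'>n\ge i$ we obtain
\[
\Bigl\|\sum_{j=n+1}^{n'}(-1)^je_ja_i\Bigr\|^2
\le\pfi(a_ia_i^*)+16^{-n}+2\sum_{j>n}j\,4^{-j}.
\]
By density, the series converge strictly in $M(P)$ and both assertions hold for
all $m\in\tilde A$. For $m\in M(I)$, choose a positive contraction $c\in I$ with
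$\pfi((1-c)^2)$ small. Then $\|e_j(1-c)\|$ and $\|r_n(1-c)\|$ are eventually
small, so the assertions for $m$ follow from those for $cmc$ and~$cm$.
\end{proof}

\section{The second local multiplier algebra}\label{sect:second}

\noindent
In this section we compare the iterated local multiplier algebras with the
first by means of the following notion.

\begin{defin}\label{def:null}
Let $K$ be a non-zero ideal of~$A$. A sequence $(\pfi_k)$ of boundary states is
a \textit{null sequence\/} for $K$ if it has these properties.
\begin{enumerate}[(N1)]
\item Every non-zero ideal $I\subseteq K$ carries $\pfi_k$ for infinitely
many~$k$.
\item $\pfi_k(a)\to0$ for all $a\in K$.
\item Given $h\in K$, $\eps>0$ and a non-zero ideal $I\subseteq K$, there are
$v\in I$ and a non-zero ideal $I'\subseteq I$ such that
$\|h-v\|_{\pfi_k}<\eps$ for all but finitely many of those $k$ for which $I'$
carries~$\pfi_k$.
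\end{enumerate}
We say that $A$ \textit{has a null sequence\/} if there is one for some~$K$.
\end{defin}

\begin{remark}\label{rem:null}
The elements $h$ that satisfy (N3) form an ideal, so it suffices to check (N3)
for one element generating~$K$. Since $h-hu=(h-v)(1-u)+v(1-u)$, we can always
take $v=hu$ with $u$ in a prescribed approximate identity of~$I$. A null
sequence for $K$ is also one for every smaller non-zero ideal, and a
subsequence that satisfies (N1) is again a null sequence. Finally, the boundary
states of $K$ are the restrictions of the boundary states of $A$ carried
by~$K$. So the existence of a null sequence for $K$ depends only on the
$C^*$-algebra~$K$.
\end{remark}

\begin{prop}\label{prop:obstruction}
If $A$ has a null sequence, then $\Mlocit A2$ contains a self-adjoint
contraction $x$ with $\delta(x)=1$. In particular, $\Mlocit A2\ne\mloc$.
\end{prop}
\begin{proof}
We may assume that $K=A$. Let $(I_k)$ be a nested base and $(u_n)$ a standard
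approximate identity of~$A$. By (N1) and (N2), we can pass to a subsequence and
choose integers $3\le n_k<n_k'$ with $n_{k+1}\ge n_k'+5$ so that $I_k$ carries
$\pfi_k$ and $\pfi_k(c_k^2)\ge1/2$, where $c_k=u_{n_k'}-u_{n_k}$. Replace
$\pfi_k$ by $\pfi_k(c_k\,\cdot\,c_k)/\pfi_k(c_k^2)$. This is again a boundary
state carried by $I_k$, and its seminorm has grown by a factor of at
most~$\sqrt2$. Put
\[
f_k=u_{n_k'+1}-u_{n_k-1},\qquad g_k=u_{n_k'+2}-u_{n_k-2}.
\]
Then $\pfi_k(f_k)=1$ and $g_kf_k=f_k$. The $g_k$ are mutually orthogonal and
$\sum_kg_k$ converges strictly in $M(A)$.

Apply Lemma~\ref{lem:excise} to $\pfi_k$, $I_k$ and $f_k$ to obtain elements
$e_{k,j}$, and put $x_k=\sum_j(-1)^je_{k,j}\in B$. This is a self-adjoint
contraction with $x_k=z_{I_k}x_k=g_kx_kg_k$. The positive and the negative part
of $x_k$ are dominated by $g_k^2$. Taking suprema of their partial sums in
$I(A)$, we obtain a self-adjoint contraction $x$ such that
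\[
xa=\sum_kx_ka\qquad(a\in A),
\]
with convergence in norm. In the same way we define $x_S=\sum_{k\in S}x_k$ for
$S\subseteq\NN$.

Let $a\in I_k$ be a positive contraction and let $a'\in A$. Since
$e_{k,j}x=(-1)^je_{k,j}^2$, the element $e_{k,j}(xa-a')e_{k,j}$ is
asymptotically equal to
\[
(-1)^j\pfi_k(a)e_{k,j}^3-\pfi_k(a')e_{k,j}^2\qquad(j\to\infty).
\]
Hence $\|xa-a'\|\ge\max|\pm\pfi_k(a)-\pfi_k(a')|\ge\pfi_k(a)$. It follows that
$\delta_{I_k}(x)=1$ for all $k$, and so $\delta(x)=1$.

Let $J$ be the ideal of $B$ generated by $A$; it is essential. It remains to
show that $x\in M(J)$. For this it suffices to prove that $xbh\in B$ whenever
$h\in A$ and $b\in M(P)$ are contractions and $P$ is essential. Indeed, this
gives $xJ\subseteq B$, whence $xJ=xJ^2\subseteq J$, and $x$ is self-adjoint. We
shall use Lemma~\ref{lem:local}~(i). Fix $\eps>0$ and a non-zero ideal
$I\subseteq P$. By (N3), there are a positive contraction $u\in I$ and a base
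ideal $I'\subseteq I$ such that $y=h(1-u)$ satisfies $\|y\|_{\pfi_k}<\eps^2$
for all but finitely many $k$ with $I_k\subseteq I'$. Let $S$ be the set of
those $k$ with $I_k\subseteq I'$ for which this inequality holds. As the base
is nested, $z_{I'}x-x_S\in B$. Moreover $x_Sbhu\in B$, because $bhu\in A$. We
are left with $x_Sby$.

Put $s=\min(\eps^{-1}|y|,1)$ and $y_1=y\gamma(|y|)$, where
$\gamma(t)=(1-\eps/t)_+$ and $\gamma(0)=0$. Then $\|y-y_1\|\le\eps$ and
$y_1s=y_1$, and $\|s\|_{\pfi_k}\le\eps^{-1}\|y\|_{\pfi_k}<\eps$ for $k\in S$.
Define the following elements of $M(I)$:
\[
\xi=z_Iby_1,\qquad t_k=(\xi^*g_k^2\xi+2^{-k}z_I)^{1/2},\qquad
w_k=g_k\xi t_k^{-1}.
\]
Each $w_k$ is a contraction with $w_ks=w_k$. For $k\in S$ it follows that
$\pfi_k(w_kw_k^*)\le\|s\|_{\pfi_k}^2<\eps^2$. By Lemma~\ref{lem:excise}, some
tail $r_k$ of the series for $x_k$ satisfies $\|r_kw_k\|\le\eps$. The $r_k$ are
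mutually orthogonal and $r_k\xi=r_kw_kt_k$. So, for finite $F\subseteq S$,
\[
\Bigl\|\sum_{k\in F}r_k\xi\Bigr\|^2=\Bigl\|\sum_{k\in F}\xi^*r_k^2\xi\Bigr\|
\le\eps^2\Bigl\|\sum_{k\in F}t_k^2\Bigr\|\le2\eps^2 .
\]
The elements $x_k-r_k$, $k\in S$, belong to $g_kAg_k$ and hence have a strict
sum $x'\in M(A)$. Multiplying on the right by elements of $I$, we find that
$\|(x_S-x')\xi\|\le2\eps$. Altogether $\dist(z_{I'}xbh,B)\le3\eps$, and the
proof is complete.
\end{proof}

Under Somerset's hypothesis, null sequences can be read off from the primitive
quotients. Let $\mathcal N(A)$ be the set of non-isolated points $t\in\prim A$
for which $A/t$ has no identity.

\begin{lem}\label{lem:closed}
Suppose that $\prim A$ contains a dense $G_\delta$ set of closed points.
\begin{enumerate}[\rm(i)]
\item If $\mathcal N(A)$ is not meagre, then $A$ has a null sequence.
\item If $\mathcal N(A)$ is meagre, then every non-zero ideal $I$ contains a
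non-zero ideal $I'$ that is simple or satisfies $(1-s)I'=0$ for some $s\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\prim A$ is Baire, and the points at which all the functions
$t\mapsto\|a+t\|$ are continuous form a dense $G_\delta$ set \cite{Dix68}. Let
$G$ be a dense $G_\delta$ set of closed points of this kind. For $t\in G$ and
an ideal $I\not\subseteq t$ we have $I+t=A$.

Let $h$ be a strictly positive element of an ideal~$I$. The set $F_n$ of all
$t\in\prim I$ such that the spectrum of $h+t$ misses $(0,1/n)$ is closed in
$\prim I$, and $I/(I\cap t)$ is unital if and only if $t\in\bigcup_nF_n$.
Taking $I=A$, we see that $\mathcal N(A)$ is a Borel set.

(i) The set $G\cap\mathcal N(A)$ is dense in $\prim K$ for some non-zero
ideal~$K$. Let $(I_k)$ be a nested base of $K$, let $h\in K$ be strictly
positive, and pick $t_k\in G\cap\mathcal N(A)\cap\prim{I_k}$. As $t_k$ is
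closed and not isolated, it is an essential ideal. As $A/t_k$ is non-unital, it
has a pure state $\pfi_k$ with $\pfi_k(h)<1/k$. This gives (N1) and (N2). Given
a non-zero ideal $I\subseteq K$, choose $t\in G\cap\prim I$ and $v\in I$ with
$h-v\in t$. There is a non-zero ideal $I'\subseteq I$ such that
$\|h-v+t'\|<\eps$ for all $t'\in\prim{I'}$. This gives (N3).

(ii) If $I$ contains no simple ideal, then $\prim I$ has no isolated points. So
$\bigcup_nF_n$ is comeagre in $\prim I$, and some $F_n$ contains $\prim{I'}$
for a non-zero ideal~$I'$. Take $s=\min(nh,1)$.
\end{proof}

We now turn to the converse of Proposition~\ref{prop:obstruction}.

\begin{prop}\label{prop:converse}
Suppose that $A$ has no null sequence. Let $x\in I(A)$, and let $P_0$ be an
essential ideal such that $\delta(xbh)=0$ for all $b\in B$ and $h\in P_0$. Then
$\delta(x)=0$.
\end{prop}
\begin{proof}
Suppose not. After scaling $x$, Lemma~\ref{lem:local}~(ii) yields a non-zero
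ideal $K\subseteq P_0$ such that
\begin{equation}\label{eq:big}
\delta_I(x)>3\quad\text{for all non-zero ideals }I\subseteq K.
\end{equation}
We shall construct a null sequence for~$K$.

First, $K$ is antiliminal. Otherwise it contains a non-zero ideal with
Hausdorff spectrum, and by Lemma~\ref{lem:closed} this in turn contains a
non-zero ideal $I'$ that is simple or satisfies $(1-s)I'=0$ for some $s\in K$.
A simple ideal $I'$ lies in every essential ideal. So $\delta(xa)=0$ gives
$xaa'\in A$ for all $a,a'\in I'$, and $\delta_{I'}(x)=0$. In the second case
$\delta_{I'\cap P}(x)\le\delta_P(xs)<1$ for some essential ideal~$P$. Both
conclusions contradict~\eqref{eq:big}.

Let $h\in K$ be a strictly positive contraction and $(I_k)$ a nested base
of~$K$. We claim that, for each $n$, there are a positive contraction
$v_n\in I_n$ and a base ideal $I_n'\subseteq I_n$ such that $h_n=(1-v_n)h$
satisfies
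\begin{equation}\label{eq:uniform}
\delta_{I_n'}(xbh_n)\le8^{-n}\quad\text{for all contractions }b\in I_n.
\end{equation}
Suppose that this fails for some $n$, and put $\eta=8^{-n}$. Let $(u_m)$ be a
standard approximate identity of $I_n$ that asymptotically commutes with~$h$,
and let $L_1,L_2,\dots$ be the subsequence of base ideals contained in~$I_n$.
Given $i$ and $m$, there is a base ideal $L\subseteq L_i$ with
$\delta_L(xu_m)<\eta/4$. By assumption, $\delta_L(xb(1-u_m)h)>\eta$ for some
contraction $b\in I_n$. Hence
\[
\delta_{L_i}\bigl(x(1-u_m)b(1-u_m)h\bigr)>3\eta/4,
\]
and this remains true if $1-u_m$ is replaced by $u_{m'}-u_m$ with $m'$ large.
Inductively we find integers $2\le m_i<m_i'$ with $m_{i+1}\ge m_i'+2$ and
contractions $b_i\in(u_{m_i'}-u_{m_i})I_n(u_{m_i'}-u_{m_i})$ such that
$\delta_{L_i}(xb_ih)>3\eta/4$. The sum $b=\sum_ib_i$ converges strictly in
$M(I_n)$, so $\delta_P(xbh)<\eta/2$ for some essential ideal~$P$. With
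$w_i=u_{m_i'+1}-u_{m_i-1}$ we have $bw_i=b_i$. For the infinitely many $i$ with
$L_i\subseteq P$ it follows that
\[
\delta_{L_i}(xb_ih)\le\delta_P(xbh)+\|x\|\,\|w_ih-hw_i\|.
\]
The right-hand side is eventually below $3\eta/4$. This contradiction proves
the claim.

Now fix $k$ and put $S_k=\{n\le k\mid I_k\subseteq I_n'\}$. Choose a non-zero
ideal $L\subseteq I_k$ with $\delta_L(xh)\le1/k$. Let $\mathcal C\subseteq L$ be
the convex set of all elements
\[
c=k\,hb_0+\sum_{n\in S_k}4^nc_n,
\]
where $b_0\in L$ is a contraction and $c_n$ is a convex combination of elements
$bh_nb'$ with contractions $b,b'\in L$. By~\eqref{eq:uniform},
$\dist(xc,A)\le2$ for all $c\in\mathcal C$. By~\eqref{eq:big}, there is a
contraction $a\in L$ with $\dist(xa,A)>3$. Choose an essential ideal $P$ with
$\delta_P(xa)<1$. For $c\in\mathcal C$ and a positive contraction $w\in P$, the
identity
\[
xa=xaw+xc(1-w)+x(a-c)(1-w)
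\]
shows that $\|x\|\,\|(a-c)(1-w)\|\ge1-\delta_P(xa)>0$. Letting $w$ run through
an approximate identity of $P$, we conclude that $a$ is not in the closure of
$\mathcal C+(L\cap P)$.

By the Hahn--Banach theorem, there is a norm-one functional $\psi$ on $L$ that
vanishes on $L\cap P$ and satisfies
$\sup_{\mathcal C}\operatorname{Re}\psi<1$. Polar decomposition provides a
partial isometry $v\in L^{**}$ such that $\pfi=\psi(\,\cdot\,v^*)$ is a state
of~$L$. It vanishes on $L\cap P$, and we extend it canonically to~$A$. Letting
$b_0$ tend weak* to $v^*$ and $b'$ to $h_n^*b^*v^*$, we obtain
\begin{equation}\label{eq:state}
k\,\pfi(h)+\sum_{n\in S_k}4^n\|h_n\|_\pfi^2<1.
\end{equation}

Let $\pfi=\int\pfi_t\,d\mu(t)$ be the central decomposition of $\pfi$
\cite[Section~4.8]{Ped79}. Almost all $\pfi_t$ are factorial, are carried by
$L$ and vanish on~$P$. Moreover,
$\int\|y\|_{\pfi_t}^2\,d\mu(t)\le\|y\|_\pfi^2$ for each $y\in A$. To see this,
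take a dense sequence $(a_i)$ in the unit ball of~$L$, and partition the
measure space into measurable sets $X_i$ on which $a_i$ almost attains
$\|y\|_{\pfi_t}$. If $z_i$ are the corresponding central projections, then
$\sum_iz_i\pi_\pfi(a_i)$ is a contraction in $\pi_\pfi(A)''$, and it yields the
inequality. Consequently one of these factorial states
satisfies~\eqref{eq:state}; call it~$\pfi_k$. Since $K$ is antiliminal,
$\pfi_k$ is a boundary state.

As $I_k$ carries $\pfi_k$ and $\pfi_k(h)<1/k$, we have (N1) and (N2). Given
$\eps>0$ and a non-zero ideal $I\subseteq K$, choose $n$ with $I_n\subseteq I$
and $2^{-n}<\eps$. For all but finitely many $k$ such that $I_n'$ carries
$\pfi_k$ we have $n\in S_k$, and then $\|h-v_nh\|_{\pfi_k}<2^{-n}$
by~\eqref{eq:state}. So (N3) holds too, contrary to our hypothesis.
\end{proof}

The two propositions combine to a criterion that needs no assumption beyond
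separability.

\begin{theor}\label{thm:dichotomy}
The following conditions on a separable $C^*$-algebra $A$ are equivalent, and
they hold whenever $\Mlocit A2=\mloc$.
\begin{enumerate}[\rm(a)]
\item $A$ has no null sequence.
\item For every $x\in\Mlocit A2$ and $\eps>0$, there is an essential ideal $I$
of $A$ such that $\dist(xa,I)\le\eps\|a\|$ and $\dist(ax,I)\le\eps\|a\|$ for all
$a\in I$.
\item The same is true for every $x\in\Mlocit An$ and every~$n$.
\end{enumerate}
\end{theor}
\begin{proof}
Conditions (b) and (c) say that $\delta$ vanishes on the algebras in question.
So (c) implies (b), equality implies (b), and (b) implies (a) by
Proposition~\ref{prop:obstruction}. Assume (a), and suppose that $\delta$
vanishes on $\Mlocit An$, as it does for $n=1$. Let $J$ be an essential ideal
of $\Mlocit An$ and let $x\in M(J)$. Then $xbh\in J$ for all $b\in B$ and
$h\in J\cap A$, so $\delta(x)=0$ by Proposition~\ref{prop:converse}. By
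continuity, $\delta$ vanishes on $\Mlocit A{n+1}$.
\end{proof}

Recall from \cite{Del} that a $C^*$-algebra $D$ is \textit{central\/} if
$\prim D$ is Hausdorff and no primitive ideal contains the centre of~$D$. The
Dauns--Hofmann isomorphism then identifies this centre with $C_0(\prim D)$; see
\cite[Remark~4.2]{AM11}. Finite-dimensional $C^*$-algebras are central.

\begin{theor}\label{thm:exact}
Let $A$ be a separable $C^*$-algebra, and suppose that
\begin{enumerate}[\rm(i)]
\item $\prim A$ contains a dense $G_\delta$ set of closed points, or
\item $A/P$ is central for every proper essential ideal~$P$.
\end{enumerate}
Then $\Mlocit A2=\mloc$ if and only if $A$ has no null sequence. In
case~{\rm(i)} this happens if and only if $\mathcal N(A)$ is meagre.
\end{theor}
\begin{proof}
Equality excludes null sequences, and in case (i) their absence forces
$\mathcal N(A)$ to be meagre. For the converse implications, let $J$ be an
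essential ideal of $B$ and let $x\in M(J)$. By Lemma~\ref{lem:local}~(i), it
suffices to find in each non-zero ideal $I\subseteq J\cap A$ a non-zero ideal
$I'$ with $z_{I'}x\in B$.

In case (i), with $\mathcal N(A)$ meagre, take $I'$ as in
Lemma~\ref{lem:closed}~(ii). If $I'$ is simple, then
$xI'\subseteq z_{I'}B=M(I')$, and so $xI'\subseteq I'$. Likewise
$I'x\subseteq I'$, whence $z_{I'}x\in M(I')$. Otherwise
$z_{I'}x=z_{I'}xs\in B$, since $s\in J$.

In case (ii), with no null sequence, Theorem~\ref{thm:dichotomy} provides
essential ideals $P_1\supseteq P_2\supseteq\dots$ such that
$\delta_{P_j}(x)<2^{-j}$ and $\delta_{P_j}(x^*)<2^{-j}$. Put $V=\prim I$ and
$F_j=\prim{A/P_j}$. As $V$ is locally compact, there are a non-zero ideal $I'$
and a compact set $Q$ with $\prim{I'}\subseteq Q\subseteq V$. The spaces
$F_j\cap V$ are locally compact and Hausdorff, and each is closed in the next.
By Tietze's theorem we can successively choose functions
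$f_j\in C_0(F_j\cap V)$ with values in $[0,1]$ such that $f_j=1$ on
$F_j\cap Q$ and $f_{j+1}$ extends~$f_j$. Each $f_j$ defines a central element
of $A/P_j$ that lies in the image of~$I$. Lift it to a positive contraction
$s_j\in I$. Then $s_{j+1}-s_j\in P_j$ and $(1-s_j)I'\subseteq P_j$.

Let $(u_j)$ be a standard approximate identity of $I'$, and put
\[
T_j=(1-u_j)(1-s_j)(1-u_j),\qquad W_j=T_jxT_j-T_{j+1}xT_{j+1}.
\]
Modulo $P_j$ both $T_j$ and $T_{j+1}$ are equal to $1-s_j$. So $T_j-T_{j+1}$ is
a contraction in $P_j$, and therefore $\dist(W_j,A)<2^{1-j}$. For $j\ge2$ we
have $W_j=(1-u_{j-1})W_j(1-u_{j-1})$. Hence there is
$V_j\in(1-u_{j-1})A(1-u_{j-1})$ with $\|W_j-V_j\|<2^{1-j}$. Fix $n\ge2$. The
partial sums of $\sum_{j\ge n}z_{I'}V_j$ are bounded, since those of
$\sum W_j$ telescope, and each $u_m$ annihilates all but finitely many terms on
both sides. So this series converges strictly to some $y_n\in M(I')$. As
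$T_nxT_nu_m=\sum_{j\ge n}W_ju_m$ for every $m$, we obtain
\[
\|z_{I'}T_nxT_n-y_n\|\le2^{2-n}.
\]
Finally, $x-T_nxT_n\in J$ because $1-T_n\in I$. Thus
$\dist(z_{I'}x,B)\le2^{2-n}$ for all $n\ge2$, and $z_{I'}x\in B$.
\end{proof}

Case (i) contains \cite[Corollary~3.8]{AM11} and the last assertion of
\cite[Theorem~4.7]{AM11}. Null sequences also occur in familiar algebras that
belong to neither class.

\begin{exem}\label{ex:free}
Let $A$ be the full $C^*$-algebra of the free group on two generators
$g_1,g_2$. It is primitive and residually finite dimensional~\cite{Choi}, hence
antiliminal. Let $h=|1-g_1|$, and let $(I_k)$ be a nested base of the ideal $K$
generated by~$h$. Take a finite-dimensional representation that does not vanish
on $I_k$, and add a large multiple of the trivial representation. Since
irreducible pairs are dense among all pairs of unitary matrices of a given
size, a small perturbation yields an irreducible representation whose
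normalised trace $\pfi_k$ is carried by $I_k$ and satisfies
$\pfi_k(h^2)<1/k$. The $\pfi_k$ are boundary states, and
$\|h\|_{\pfi_k}^2=\pfi_k(h^2)\to0$. Thus $\|a\|_{\pfi_k}\to0$ for all $a\in K$,
and $(\pfi_k)$ is a null sequence. Consequently $\Mlocit A2\ne\mloc$.
\end{exem}

\section{A descriptive set-theoretic approach}\label{sect:trees}

\noindent
A \textit{tree\/} is a set of finite sequences of natural numbers that is
closed under taking initial segments. It is \textit{well-founded\/} if it has
no infinite branch. The trees form a compact metrisable space, in which the
well-founded ones constitute a complete coanalytic set; in particular, this set
is not analytic \cite[27.1 and 32.B]{Kec}. We shall translate well-foundedness
into the absence of null sequences.

Enumerate all finite sequences as $s_0=\emptyset,s_1,s_2,\dots$ so that each
one comes after its proper initial segments. Put $\rho(2i+1)=2i$ and, for
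$i\ge1$, put $\rho(2i)=2i'$, where $s_{i'}$ is $s_i$ with its last entry
removed. Then $\rho(m)$ is even and smaller than~$m$. The \textit{orbit\/} of
$m$ is $O(m)=\{m,\rho(m),\rho^2(m),\dots,0\}$. For a tree $T$, we call $2i+1$ a
\textit{$T$-vertex\/} if $s_i\in T$.

For $0\le j<m$ define
\[
q(m,j)=2^{-j-\rho(m)-2}\quad(j\ne\rho(m)),\qquad
q(m,\rho(m))=1-\sum_{j\ne\rho(m)}q(m,j).
\]
Then $q(m,\rho(m))\ge1-2^{-\rho(m)-1}$. Put $\lambda(m,j)=q(m,j)$ for even $m$
and $\lambda(m,j)=q(m,j)/2$ for odd~$m$. Consider the Markov chain that moves
from $m\ge1$ to $j<m$ with probability $\lambda(m,j)$. At an odd number it
\textit{dies\/} with the remaining probability~$1/2$, and at $0$ it stops. We
say that it \textit{deviates\/} at $m$ if it moves from $m$ to some
$j\ne\rho(m)$. For $j\le N<m$, let $P_m(N,j)$ be the probability that the
chain, started at $m$, enters $[0,N]$ and does so at the point~$j$.

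\begin{lem}\label{lem:chain}
Let the chain start at~$m$.
\begin{enumerate}[\rm(i)]
\item If $l\in O(m)$, the probability that it deviates at a number greater than
$l$ is at most~$2^{-l}$. If it does not, then it either dies at $m$ or runs
through $O(m)$ down to~$l$.
\item If $j\le N<m$ and $r=\max(O(m)\cap[0,N])$, then
$P_m(N,j)\ge2^{-j-r-4}$.
\end{enumerate}
\end{lem}
\begin{proof}
The first deviation occurs at some $m'\in O(m)$, and the probability of
deviating at $m'$ is at most $2^{-\rho(m')-1}$. For $m'>l$ the numbers
$\rho(m')$ are distinct and at least~$l$. Moreover, only the top point of an
orbit can be odd. This proves~(i). For (ii), let $r'$ be the least point of
$O(m)$ above $N$, so that $r'\ge1$ and $\rho(r')=r$. The probability of
following the orbit to $r'$ and then moving to $j$ is at least
$\frac12(1-2^{-r'})\,2^{-j-r-2}$.
\end{proof}

Put $d_0=1$, and successively choose positive integers $d_m$ such that all the
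numbers $\mu(m,j)=\lambda(m,j)d_m/d_j$, $j<m$, are integers. Let
$A_m=\bigoplus_{j=0}^mM_{d_j}$. Embed $A_{m-1}$ in $A_m$ by the identity on the
summands $j<m$, placing $\mu(m,j)$ copies of the $j$-th summand in the new
summand $M_{d_m}$. These copies fill all of $M_{d_m}$ if $m$ is even, and a
corner of half the size if $m$ is odd. For the rest of the paper, $A$ is the
inductive limit of the~$A_m$.

The $m$-th coordinate defines an irreducible representation
$\pi_m\colon A\to M_{d_m}$. Let $\tau_m$ be its normalised trace. Then
$\tau_m=\sum_{j<m}\lambda(m,j)\tau_j$ on $A_{m-1}$, and by induction
\begin{equation}\label{eq:trace}
\tau_m(a)=\sum_{j\le N}P_m(N,j)\,\tau_j(a)\qquad(a\in A_N,\ m>N).
\end{equation}
Let $e$ be the identity of $A_0$ and, for odd $l$, put
$f_l=1_{A_l}-1_{A_{l-1}}$. These projections are mutually orthogonal and have
strict sum~$1$. The number $\tau_m(f_l)$ is the probability that the chain,
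started at $m$, dies at~$l$.

Put $I_n=\bigcap_{j<n}\ker\pi_j$. For $N\ge n$, let $u_{n,N}$ be the identity
of $\bigoplus_{j=n}^NM_{d_j}\subseteq A_N$, a central projection of~$A_N$. Then
$(u_{n,N})_N$ is an approximate identity of~$I_n$. All the multiplicities
$\mu(m,j)$ are positive. Hence $e$ is full in $A$, and an ideal that meets
$A_N$ non-trivially contains $I_{N+1}$. So every non-zero ideal contains some
$I_n$, and $A/I_n$ is finite dimensional. Since the $I_n$ are non-zero and have
zero intersection, $A$ is primitive and has no minimal ideal. It is therefore
antiliminal.

For a tree $T$ we define
\[
p_T=e+\sum_{l\text{ a $T$-vertex}}f_l\in M(A),\qquad A_T=p_TAp_T.
\]
The map $T\mapsto p_T$ is strictly continuous, and $p_T$ commutes with every
$u_{n,N}$. Each $A_T$ is a full corner of $A$, so its ideals are the
intersections of those of $A$ with~$A_T$. In particular, $A_T$ is a primitive
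antiliminal AF-algebra whose proper quotients are finite dimensional.

\begin{theor}\label{thm:trees}
For every tree $T$, we have $\Mlocit{A_T}2=\Mloc{A_T}$ if and only if $T$ is
well-founded.
\end{theor}
\begin{proof}
By Theorem~\ref{thm:exact}~(ii), we have to show that $A_T$ has a null sequence
if and only if $T$ has an infinite branch. All states and seminorms below refer
to~$A_T$.

An infinite branch yields even numbers $m_1<m_2<\dots$ such that
$\rho(m_{i+1})=m_i$ and each $l_i=m_i+1$ is a $T$-vertex. Put
$\pfi_i=2\tau_{l_i}(f_{l_i}\,\cdot\,)$. This is a factorial state of $A_T$ that
vanishes on $I_{l_i+1}\cap A_T$, hence a boundary state. It is carried by
$I_{l_i}\cap A_T$ and vanishes on $A_{l_i-1}\cap A_T$. So (N1) and (N2) hold
for $K=A_T$. We check (N3) for the full element~$e$. Given $n$, take
$N=m_r\ge n$ and $v=eu_{n,N}\in I_n\cap A_T$. For $i\ge r$ the orbit of $l_i$
contains~$N$. By \eqref{eq:trace} and Lemma~\ref{lem:chain}~(i),
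\[
\|e-v\|_{\pfi_i}^2\le2\,\tau_{l_i}(e-v)\le2\sum_{j<n}P_{l_i}(N,j)\le2^{1-N}.
\]
As $N$ can be taken arbitrarily large, $(\pfi_i)$ is a null sequence.

Now let $T$ be well-founded, and suppose that $(\pfi_k)$ is a null sequence
for~$K$. By Remark~\ref{rem:null}, we may assume that $K=I_{n_0}\cap A_T$ and
that $I_k\cap A_T$ carries~$\pfi_k$. Every non-zero ideal then carries all but
finitely many of the~$\pfi_k$. Let $h=eu_{n_0,n_0}\in K$, and put
\[
\kappa=\tau_{n_0}(h)>0,\qquad\theta_n=\kappa\,2^{-n_0-n-4}.
\]
By (N3), for each $n>n_0$ there is $N_n\ge n$ such that the projection
$h_n=h(1-u_{n,N_n})$ satisfies
\begin{equation}\label{eq:small}
\limsup_k\|h_n\|_{\pfi_k}^2\le2^{-n-1}\theta_n.
\end{equation}
We have $h_n\in A_{N_n}$ and $\tau_{n_0}(h_n)=\kappa$. For $m>N_n$,
\eqref{eq:trace} and Lemma~\ref{lem:chain}~(ii) therefore give
\begin{equation}\label{eq:lower}
\tau_m(h_n)\ge\theta_{N_n},\quad\text{and}\quad
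\tau_m(h_n)\ge\theta_n\ \text{ if }O(m)\cap[n,N_n]=\emptyset.
\end{equation}

There is $L>n_0$ such that the orbit of every $T$-vertex misses at least one of
the intervals $[n,N_n]$ with $n_0<n\le L$. Otherwise we could choose, for each
$L$, an orbit of a $T$-vertex that meets all of them. A cluster point $S$ of
these orbits, in the compact space of subsets of $\{0,1,2,\dots\}$, would meet
every $[n,N_n]$ and so be infinite. Consecutive elements $m<m'$ of $S$ are
consecutive in the orbit of a $T$-vertex, so $\rho(m')=m=2i$ with $s_i\in T$.
Thus $S$ would determine an infinite branch of~$T$.

Increase $L$ so that also $2^{-L}\le\theta_{N_{n_0+1}}$. Put
$N=\max\{N_n\mid n_0<n\le L\}$ and $g=p_T(1-u_{n_0,N})$. We claim that
\begin{equation}\label{eq:cover}
\sum_{n_0<n\le L}\theta_n^{-1}\|h_n\|_\omega^2\ge\omega(g)
\end{equation}
for every state $\omega$ of $A_T$ that factors through some $\pi_m$ with $m>N$.

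Suppose first that $O(m)$ misses one of these intervals $[n,N_n]$. Averaging
over the unitary group of the matrix algebra $\pi_m(A_T)$ gives
$\|h_n\|_\omega^2\ge\tau_m(h_n)/\tau_m(p_T)\ge\theta_n$ by~\eqref{eq:lower},
and \eqref{eq:cover} follows. Suppose next that $O(m)$ meets all of them. Then
$m$ is not a $T$-vertex, and $O(m)$ contains a point $l\in[L,N]$. The number
$\tau_m(g)$ is at most the probability that the chain, started at $m$, either
dies at a $T$-vertex above $N$ or enters $[0,N]$ at a point below~$n_0$. Both
events require a deviation above~$l$. By Lemma~\ref{lem:chain}~(i)
and~\eqref{eq:lower},
\[
\tau_m(g)\le2^{-L}\le\tau_m(h_{n_0+1}).
\]
So $\pi_m(g)$ is equivalent to a subprojection of $\pi_m(h_{n_0+1})$ in
$\pi_m(A_T)$. Hence $\|h_{n_0+1}\|_\omega^2\ge\omega(g)$, and \eqref{eq:cover}
follows again.

Let $k>N$. The boundary state $\pfi_k$ vanishes on some $I_M\cap A_T$, so it is
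a convex combination $\sum_{k\le m<M}\alpha_m\omega_m$ of states $\omega_m$
factoring through~$\pi_m$. The $\pi_m$ are mutually inequivalent, whence
$\|y\|_{\pfi_k}^2=\sum_m\alpha_m\|y\|_{\omega_m}^2$ for all $y\in A_T$.
Therefore \eqref{eq:cover} also holds for $\omega=\pfi_k$. As $k\to\infty$, its
right-hand side $1-\pfi_k(p_Tu_{n_0,N})$ tends to $1$ by (N2), while the upper
limit of its left-hand side is at most $1/2$ by~\eqref{eq:small}. This
contradiction completes the proof.
\end{proof}

Separable $C^*$-algebras are parametrised by the standard Borel space
$B(\ell^2)^\NN$, where a sequence stands for the $C^*$-algebra that it
generates; see~\cite{FTT} for this and equivalent parametrisations.

\begin{corol}\label{cor:borel}
The class of separable $C^*$-algebras $D$ with $\Mloc{\Mloc D}=\Mloc D$ is not
analytic, and in particular not Borel. Its restriction to the family $(A_T)$ is
complete coanalytic.
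\end{corol}
\begin{proof}
Represent $A$ faithfully and non-degenerately on $\ell^2$, and let $(a_i)$ be
dense in~$A$. The sequence $(p_Ta_ip_T)_i$ generates $A_T$, and each of its
terms depends norm continuously on~$T$. By Theorem~\ref{thm:trees}, the inverse
image of our class under this Borel map is the set of well-founded trees.
\end{proof}

\begin{remark}
The unitisations of the $A_T$ have the same local multiplier algebras as
the~$A_T$. So Corollary~\ref{cor:borel} remains true for the unital primitive
AF-algebras considered in~\cite{AM06}. It was observed in
\cite[Remark~3.5]{AM11} that the answer to Pedersen's question can change
within a Morita equivalence class. Since all the $A_T$ are Morita equivalent,
Theorem~\ref{thm:trees} shows that within one such class the answer need not
even be a Borel function of the algebra.
\end{remark}

\end{document}
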